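\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\usepackage[paperwidth=216mm,paperheight=279mm,inner=3.5cm,outer=3.5cm,top=2.5cm,bottom=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\DeclareMathOperator\dd{D}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rrk{rank}

\begin{document}
\title{Maximal Real Rank via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blekherman and Sinn, conjectured by
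Reznick, that a real binary form of degree $d\geq 3$ and rank greater than one
has real Waring rank $d$ exactly when all of its roots are real. A non-real
root gives an explicit circle of decompositions of length $d$, and we rotate
until a coefficient vanishes. If none ever does, the coefficients all have the
same sign and the rank is at most $d/2+1$. The proof needs no induction,
apolarity, or interlacing. We also give short proofs that the bound
$\codim X+2$ on the real rank with respect to a variety $X$ holds and is tight.
\end{abstract}

\maketitle

\section*{Introduction}
A basic measure of the complexity of a vector is the number of elementary
vectors that it takes to build it. If $X\subset\P^n$ is a real variety whose
real points span $\P^n$, we can declare the real points of the affine cone
$\wh{X}$ to be elementary. The \textbf{real $X$-rank} of $q\in\R^{n+1}$ is the
least number of them that add up to $q$. A rank is \textbf{typical} if it is
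attained on a non-empty Euclidean open set.

Our main concern is the rational normal curve. Here the vectors are binary
forms $f\in\R[x,y]_d$, and the rank is the \textbf{real Waring rank}
\[
\rrk(f)=\min\Bigl\{r\colon f=\sum_{k=1}^r\lambda_k\ell_k^d,\quad
\lambda_k\in\R,\ \ell_k\in\R[x,y]_1\Bigr\}.
\]
A form is \textbf{hyperbolic} if it is a product of real linear forms.

Comon and Ottaviani \cite[Proposition 2.1]{CO} and Reznick
\cite[Theorem 4.10]{Rez} showed that
\begin{equation}\label{eqn:upper}
\rrk(f)\leq d.
\end{equation}
In \cite[Conjecture 4.12]{Rez}, Reznick predicted the case of equality. For
$d\geq 3$ and $\rrk(f)>1$, it reads
\begin{equation}\label{eqn:conj}
\rrk(f)=d\quad\Longleftrightarrow\quad f\text{ is hyperbolic}.
\end{equation}
He derived the implication from right to left from a theorem of Sylvester, see
\cite[Corollary 4.11]{Rez}. The converse is the difficult part. Causa and Re
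\cite{CR} proved it for forms without multiple roots, completing an induction
of Comon and Ottaviani by a winding number computation.

The general case is due to Blekherman and Sinn \cite[Theorem 2.2]{BS}, and we
know of no other proof. They also induct on the degree, starting from
Reznick's classification of cubics. To go down in degree, they show that $f$ is
hyperbolic if all its directional derivatives are, using an interlacing
criterion and two homotopies. To go back up, they integrate a decomposition of
a derivative. This step takes the Apolarity Lemma, the structure theorem for
apolar ideals, and a separate analysis of an exceptional family of forms.

Our main contribution is a direct proof of \eqref{eqn:upper} and
\eqref{eqn:conj} that uses none of these tools, see Theorem
\ref{Thm:main}. If $f$ is not hyperbolic, we may assume that $x^2+y^2$ divides
$f$. Then \emph{any} $d$ equally spaced lines in the plane support a
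decomposition of $f$, and the coefficients are the values of a single
trigonometric polynomial $c$. If $c$ has a zero, we put one of the lines there
and save a term. If not, $f$ or $-f$ is a sum of even powers, and $d/2+1$ terms
suffice. Multiple roots play no special role. The whole proof is in Section
\ref{sec:binary}. It relies only on the geometric sum, the Intermediate Value
Theorem, Rolle's Theorem, and the diagonalization of symmetric matrices.

The two lemmas that we use have classical roots. Lemma \ref{Lem:unity} is an
explicit real version of Reznick's proof that the complex rank is at most $d$,
see \cite[Theorem 4.9]{Rez}. Equally spaced directions are familiar from the
decompositions of $(x^2+y^2)^m$, see \cite[Section 5]{Rez} and \cite{Fla}, and
quadrature on the circle is a known tool for ridge functions, see \cite{Osk}.
Lemma \ref{Lem:gauss} is a form of Gaussian quadrature. Huang, Liu, and Tang
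\cite{HLT} recently used the coordinates $x\pm iy$, together with apolarity, to
find the ranks of biharmonic forms and to recover \eqref{eqn:conj} for that
family. What appears to be new here is the use of a non-real root to make the
decomposition rotate freely.

In Section \ref{sec:varieties}, we turn to the results of \cite{BS} on other
varieties. We reprove the bound $\codim X+2$ and its tightness, as well as the
gaps between the maximal real rank and the minimal typical and maximal complex
ranks. The examples are essentially those of Blekherman and Sinn, with shorter
verifications and one added hypothesis, see Remark \ref{Rem:acnode}. We do not
revisit their description of the regions of rank $3$ for plane curves.
Statement numbers in \cite{BS} refer to the arXiv version.

\section{Binary Forms of Maximal Real Rank}\label{sec:binary}
In this section, rank always means real Waring rank. Both rank and
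hyperbolicity are invariant under real linear changes of coordinates and under
$f\mapsto -f$. Our goal is the following theorem.

\begin{Thm}[{Blekherman-Sinn \cite[Theorem 2.2]{BS}}]\label{Thm:main}
Fix $d\geq 3$ and a form $f\in\R[x,y]_d$ that is not a scalar multiple of the
$d$-th power of a real linear form. Then $\rrk(f)=d$ if $f$ is hyperbolic, and
$\rrk(f)\leq d-1$ if it is not.
\end{Thm}

We begin with a formula that is valid in every degree $d\geq 1$. Put $z=x+iy$
and $\ol{z}=x-iy$. A real form of degree $d$ has a unique expansion
\[
f=\sum_{j=0}^d\binom{d}{j}a_jz^j\ol{z}^{\,d-j},\qquad a_{d-j}=\ol{a_j}.
\]
For $u$ on the unit circle $S^1\subset\C$, we set
\[
\ell_u=\ol{u}z+u\ol{z}\qquad\text{and}\qquad c(u)=\sum_{j=1}^d a_ju^{2j-d}.
\]
The linear form $\ell_u$ is real, and
$\ell_u^d=\sum_{m=0}^d\binom{d}{m}u^{d-2m}z^m\ol{z}^{\,d-m}$.

\begin{Lem}\label{Lem:unity}
Let $u\in S^1$ be such that $a_du^d$ is real, and put $u_k=e^{\pi ik/d}u$. Then
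the numbers $c(u_k)$ are real and
\begin{equation}\label{eqn:unity}
f=\frac1d\sum_{k=0}^{d-1}c(u_k)\,\ell_{u_k}^d.
\end{equation}
Since such a $u$ always exists, $\rrk(f)\leq d$.
\end{Lem}

\begin{proof}
For $1\leq j\leq d-1$, the terms of $c(u_k)$ with indices $j$ and $d-j$ are
conjugate. The remaining term is $(-1)^ka_du^d$. So $c(u_k)$ is real. The
coefficient of $\binom{d}{m}z^m\ol{z}^{\,d-m}$ on the right side of
\eqref{eqn:unity} is
\[
\sum_{j=1}^d a_ju^{2(j-m)}\cdot\frac1d\sum_{k=0}^{d-1}e^{2\pi ik(j-m)/d}.
\]
If $1\leq m\leq d$, then $|j-m|<d$, so the inner sum vanishes unless $j=m$, and
the coefficient is $a_m$. Both sides of \eqref{eqn:unity} are real forms, so
the case $m=0$ follows from the case $m=d$ by conjugation.
\end{proof}

We also need a classical bound for decompositions with positive coefficients,
see \cite{RezMem} for background. The proof is the eigenvalue construction of
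Gaussian quadrature, cf.~Golub-Welsch \cite{GW}.

\begin{Lem}\label{Lem:gauss}
If $f$ is a sum of $2m$-th powers of real linear forms, then $\rrk(f)\leq m+1$.
\end{Lem}

\begin{proof}
Discard zero summands and choose coordinates in which none of the linear forms
is a multiple of $y$. Then, for $x,y\in\R$,
\[
f=\sum_{k=1}^N v_k^2(x+t_ky)^{2m}=\|(xI+yA)^mv\|^2,
\]
where $v\in\R^N$ and $A=\operatorname{diag}(t_1,\ldots,t_N)$ is real. Let $K$
be the span of $v,Av,\ldots,A^mv$, and let $B\colon K\to K$ be $A$ followed by
the orthogonal projection onto $K$. Then $B$ is symmetric and $B^jv=A^jv$ for
$0\leq j\leq m$. Take an orthonormal basis $e_1,\ldots,e_r$ of $K$ with
$Be_k=s_ke_k$, $s_k\in\R$. We have $r\leq m+1$ and
\[
f=\|(xI+yB)^mv\|^2=\sum_{k=1}^r\langle v,e_k\rangle^2(x+s_ky)^{2m}.\qedhere
\]
\end{proof}

These are all the preparations that we need. The second half of the following
proof is the known argument by differentiation, see \cite{CO,CR,BS}, carried
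out in one step.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Suppose that $f$ is not hyperbolic. Then $f$ has a definite quadratic factor,
so we can choose real coordinates in which $x^2+y^2=z\ol{z}$ divides $f$. This
gives $a_d=0$. Therefore Lemma \ref{Lem:unity} applies to every $u\in S^1$, and
$c$ is real-valued on $S^1$. If $c(u)=0$ for some $u\in S^1$, then the term
$k=0$ drops out of \eqref{eqn:unity}, and $\rrk(f)\leq d-1$. Otherwise $c$ has
constant sign on $S^1$, and we may assume $c>0$ after replacing $f$ by $-f$.
Since $c(-u)=(-1)^dc(u)$, the degree $d$ is even, hence at least $4$. By
\eqref{eqn:unity}, $f$ is a sum of $d$-th powers of real linear forms, and
Lemma \ref{Lem:gauss} gives $\rrk(f)\leq d/2+1\leq d-1$.

Now suppose that $f$ is hyperbolic, and write
$f=\sum_{k=1}^r\lambda_kL_k^d$ with $r=\rrk(f)\geq 2$. By minimality, the
$\lambda_k$ are nonzero and the real linear forms $L_k$ are pairwise linearly
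independent. By Lemma \ref{Lem:unity}, we only have to rule out $r\leq d-1$.
Assume that this holds. For each $k\geq 3$, differentiate once along a nonzero
real vector in the kernel of $L_k$. This removes the $k$-th summand and no
other one, so we end up with
\[
g=\alpha L_1^e+\beta L_2^e,\qquad \alpha\beta\neq 0,\qquad e=d-r+2\geq 3.
\]
By Rolle's Theorem, a nonzero directional derivative of a hyperbolic form is
hyperbolic (choose coordinates in which the derivative is $\partial_x$ and set
$y=1$). So $g$ is hyperbolic. Taking $L_1,L_2$ as coordinates, we conclude that
all roots of $\alpha t^e+\beta$ are real. But these roots are $e\geq 3$
distinct points on a circle centered at $0$, a contradiction.
\end{proof}

\begin{Exm}
Both cases in the first half of the proof occur. For $f=x(x^2+y^2)$, we find
$c(e^{i\theta})=\frac13\cos\theta$. The zero $u=i$ turns \eqref{eqn:unity} into
\[
x(x^2+y^2)=\frac{\sqrt3}{18}\Bigl((\sqrt3x-y)^3+(\sqrt3x+y)^3\Bigr).
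\]
For $f=(x^2+y^2)^m$, the function $c$ is the positive constant
$\binom{2m}{m}^{-1}$. The case $m=1$ also shows why the theorem requires
$d\geq 3$.
\end{Exm}

\section{Maximal Rank with Respect to Varieties}\label{sec:varieties}
In this section, $X\subset\P^n$ denotes an irreducible real variety that lies
in no hyperplane and has a regular real point. Its real points are then
Zariski-dense, see \cite[Section 2.8]{BCR}, so $\wh{X}(\R)$ spans $\R^{n+1}$. We
first bound the real $X$-rank and then show that the bound is attained.

The bound is due to Ballico \cite{Bal}, and it is proved by hyperplane sections
in \cite[Theorem 1.1]{BS}. We use instead an idea of Buczy\'nski and Micha\l ek
\cite[Lemma 2.1]{BM}, which is to perturb a decomposition of zero.

\begin{Prop}\label{Prop:bound}
Every vector in $\R^{n+1}$ has real $X$-rank at most $\codim X+2$.
\end{Prop}

\begin{proof}
Put $b=\codim X$. Near a regular real point $v_0\neq 0$, the set $\wh{X}(\R)$
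is a manifold of codimension $b$. Choose $v_1,\ldots,v_b\in\wh{X}(\R)$ spanning
a complement of its tangent space at $v_0$. The map
\[
\wh{X}(\R)\times\R^b\to\R^{n+1},\qquad
(v,\lambda)\mapsto v-v_0+\lambda_1v_1+\cdots+\lambda_bv_b
\]
sends $(v_0,0)$ to $0$ and has invertible differential there. So all vectors
near $0$ have rank at most $b+2$, and rank is invariant under scaling.
\end{proof}

Following \cite[Theorem 2.10 and Corollary 2.12]{BS}, we get extremal curves by
projecting the rational normal curve $C\subset\P(\C[x,y]_d)$ of $d$-th powers.
Parts (b) and (c) of the next theorem use two known facts. First, the closure
of the set of points of complex rank at most $r$ with respect to an irreducible
nondegenerate curve in $\P^n$ has dimension $\min\{2r-1,n\}$, see \cite{Lan}.
So the generic complex rank is $\lceil(n+1)/2\rceil$. Second, the minimal
typical real rank equals the generic complex rank, see \cite{BT}.

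\begin{Thm}\label{Thm:curves}
Let $d\geq 4$, and let $p\in\R[x,y]_d$ have $d$ distinct real roots and complex
Waring rank greater than $2$. Let $X\subset\P^{d-1}$ be the image of $C$ under
the projection from $p$.
\begin{enumerate}
\item[(a)] The real $X$-rank $d=\codim X+2$ is typical.
\item[(b)] The minimal typical real $X$-rank is $\lceil d/2\rceil$.
\item[(c)] For generic $p$, all complex $X$-ranks are at most
$\lceil(d+1)/2\rceil$.
\end{enumerate}
\end{Thm}

\begin{proof}
The curve $X$ is irreducible and nondegenerate because $C$ is. No line through
two distinct points of $C$ contains $p$, so $C\to X$ is bijective. This map
commutes with conjugation, so $C(\R)\to X(\R)$ is bijective as well. In
particular, $X(\R)$ is infinite and contains a regular point. It also follows
that the class of $q\in\R[x,y]_d$ modulo $p$ has real $X$-rank
$\min_{\lambda\in\R}\rrk(q+\lambda p)$.

Choose coordinates in which $p(t,1)$ has roots $t_1<\cdots<t_d$, and set
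\[
U=\{q\in\R[x,y]_d\colon(-1)^kq(t_k,1)>0\text{ for }k=1,\ldots,d\}.
\]
This set is open, non-empty by interpolation, and invariant under adding real
multiples of $p$. Every $q\in U$ has at least $d-1$ distinct real roots. So it
is hyperbolic and not a multiple of a $d$-th power, and $\rrk(q)=d$ by Theorem
\ref{Thm:main}. This proves (a). Part (b) is immediate from the two facts
above. For (c), take $p$ in a non-empty Zariski open set of forms of complex
Waring rank $\lceil(d+1)/2\rceil$. For any $q\in\C[x,y]_d$, this set contains
$p+\varepsilon q$ for some $\varepsilon\neq 0$. Reducing a decomposition of
$p+\varepsilon q$ modulo $p$ gives the claim.
\end{proof}

Such forms $p$ exist for every $d\geq 4$, because having $d$ distinct real
roots is an open condition and the secant variety of $C$ has dimension $3$. For
even $d$, the maximal real $X$-rank is twice the minimal typical rank, the
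largest ratio allowed by \cite{BT}. By (c), the maximal real rank can exceed
the maximal complex rank by an arbitrarily large amount.

\begin{Rem}\label{Rem:acnode}
The hypothesis on the complex rank of $p$ does not appear in
\cite[Theorem 2.10]{BS}, but it cannot be dropped. For $d\geq 3$, the form
$p=z^d+\ol{z}^{\,d}$ has $d$ distinct real roots. The points $z^d$ and
$\ol{z}^{\,d}$ of $C$ have the same image $o$, which is an additional real point
of $X$. Projecting further from $o$ leaves the coordinates
$a_1,\ldots,a_{d-1}$. For $\ell_u^d$, these are
$u^{d-2},u^{d-4},\ldots,u^{2-d}$, the coordinates of $\ell_u^{d-2}$. By Lemma
\ref{Lem:unity} in degree $d-2$, every real point lies in the span of $o$ and
$d-2$ further real points of $X$. So all real $X$-ranks are at most $d-1$.
\end{Rem}

We conclude with the tightness result \cite[Theorem 1.7 and Corollary 1.11]{BS}.

\begin{Cor}\label{Cor:tight}
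For all $b,e\geq 1$, there is an irreducible nondegenerate variety
$X\subset\P^{b+e}$ of dimension $e$, with a regular real point, for which the
real rank $b+2=\codim X+2$ is typical.
\end{Cor}

\begin{proof}
First let $e=1$. For $b\geq 2$, we use Theorem \ref{Thm:curves}(a) with
$d=b+2$. For $b=1$, we take the smooth plane cubic defined by
\[
F=x_0^3+x_0(x_1^2+x_2^2)+x_1^3,
\]
which contains $(0:0:1)$. The directional derivative $\dd_qF$ is a positive
definite quadratic form for $q=(1,0,0)$, hence for all $q$ nearby. For these
$q$, the function $F$ is strictly increasing along every line in $\R^3$ with
direction $q$. If $q=v+w$ with $v,w\in\R^3$ and $F(v)=F(w)=0$, then $F$ would
vanish at both $-w$ and $-w+q$, which is impossible. So these $q$ have rank $3$.

For $e>1$, let $Y\subset\P^{b+1}$ be one of these curves and define $X$ by
$\wh{X}=\wh{Y}\times\A^{e-1}$. A decomposition of $(q,w)$ with respect to $X$
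projects to a decomposition of $q$ with respect to $Y$. So the real $X$-rank is
at least $b+2$ on a non-empty open set, and Proposition \ref{Prop:bound} gives
equality.
\end{proof}

\end{document}
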